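\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Renormalization with nearly even exponents]{A simpler proof of hyperbolicity of renormalization for unimodal maps with nearly even exponents}
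\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorbovickis and Yampolsky proved that renormalization of analytic unimodal maps of bounded type has a globally attracting hyperbolic horseshoe when the critical exponent is near an even integer. We deduce their theorem from the even case without complex a priori bounds for non-even exponents and without structural stability.
\end{abstract}

\maketitle

\section{Preliminaries and statement of the result}

For unimodal maps of bounded type with an even critical exponent, universality is explained by the work of Sullivan \cite{Su}, McMullen \cite{Mc} and Lyubich \cite{Ly}: renormalization has a hyperbolic horseshoe which attracts the infinitely renormalizable maps. Much less is known for other exponents $\alpha>1$, where the maps are not holomorphic at the critical point. Martens \cite{Ma} found periodic orbits of renormalization for all $\alpha$. For $\alpha$ near an even integer $2k$, Cruz and Smania \cite{CS} proved hyperbolicity and global convergence for periodic combinatorics, and Gorbovickis and Yampolsky \cite{GY} obtained the whole horseshoe of bounded type. We give a simpler proof of the last result.

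The proof in \cite{GY} continues the horseshoe from $\alpha=2k$ by structural stability. To show that the new horseshoe attracts globally, it uses real bounds, complex bounds for non-even exponents, Carath\'eodory compactness and the stable lamination. The complex bounds are the heaviest ingredient, and for them the reader is asked to adapt the even-degree arguments of \cite{LY}.

We also start from the theorem for $\alpha=2k$, but make two changes. First, no polynomial-like structure is needed when $\alpha\ne2k$. It suffices to know that limits of renormalizations lie in a fixed Epstein class. We prove this directly, real bounds included, with an explicit constant that does not depend on the combinatorics. Second, we do not continue the horseshoe. We define it as the union of all two-sided orbits in this class, so that compactness, invariance and attraction come before any hyperbolic theory. The difference of two orbits with the same combinatorics is then a bounded solution of a hyperbolic linear recursion, so it decays exponentially. This one estimate gives the rate of convergence, the coding by the shift, and local maximality.

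Either approach needs one more step. Renormalization is not a diffeomorphism, so perturbation by itself gives only a semiconjugacy from the two-sided shift. We prove the required injectivity, which is not discussed separately in \cite{GY}, in \S\ref{sec:inj}.

Several ideas are borrowed. The analytic family of operators, and the use of compactness to bring orbits near the attractor of exponent $2k$, come from \cite{CS,GY}. The bounds of \cite{CS}, like ours, concern only the diffeomorphic part of the map; there they are derived from bounded geometry and depend on the periods. The shortest interval argument and the use of the Epstein class are Sullivan's \cite{Su,MS}. Approximate invariance of Poincar\'e neighborhoods under analytic maps appears in \cite{FM}. For attractors built from towers see \cite{Mc,Ya}, and for injectivity by analytic continuation in even degree see \cite{MS,AL}.

\subsection{Unimodal maps and renormalization}

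We use the spaces of \cite{GY}. Let $q_\alpha(x)=-|x|^\alpha$, and let $\Omega_r$ be the $r$-neighborhood of $[-1,0]$ in $\C$.

\begin{definition}
Let $\tilde\bB_r$ consist of the real-symmetric holomorphic functions $\psi$ on $\Omega_r$, continuous on $\overline\Omega_r$, with $\psi'>0$ on $[-1,0]$, $\psi(-1)=-1$ and $\psi(0)\le1$. Let $\bB_r$ be the subset where $\psi(0)<1$. With the sup-norm, $\bB_r$ is open in a real affine Banach space. For $\alpha>1$ put
$$
\bA_r^\alpha=\{\psi\circ q_\alpha\mid\psi\in\bB_r\},\qquad \bA^\alpha=\bigcup_{r>0}\bA^\alpha_r,
$$
and define $\tilde\bA^\alpha$ likewise from the sets $\tilde\bB_r$. We call $\psi$ the \emph{diffeomorphic part} of the unimodal map $\psi\circ q_\alpha\colon[-1,1]\to[-1,1]$. The metric $\dist_r$ and the analytic structure of $\bA_r^\alpha$ are those of $\bB_r$.
\end{definition}

\begin{definition}
A closed interval $\Delta$ with $0$ in its interior is \emph{periodic} of period $m\ge2$ for $f\in\tilde\bA^\alpha$ if $f^m(\Delta)\subset\Delta$ and $\Delta,f(\Delta),\dots,f^{m-1}(\Delta)$ have disjoint interiors. If there is such an interval, $f$ is \emph{renormalizable}. Take the least $m$ and the largest $\Delta$. Then $\Delta=[-|b|,|b|]$, where $b=b(f)$ satisfies $f^m(-b)=-b$, and the \emph{renormalization} of $f$ is
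$$
\cR f(x)=b^{-1}f^m(bx),\qquad \cR f\in\tilde\bA^\alpha .
$$
The order of the $m$ intervals on the line defines a permutation $\theta(f)$.
\end{definition}

Let $\mathbf P$ be the set of permutations arising in this way. For $\Theta\subset\mathbf P$ and $n\le\infty$, we write $\cS^n_\Theta$ for the set of $n$ times renormalizable maps whose first $n$ permutations lie in $\Theta$. For infinitely renormalizable $f$ we put $\rho(f)=(\theta(\cR^nf))_{n\ge0}$.

If $f=\psi\circ q_\alpha$ is $n$ times renormalizable, then $\cR^nf(x)=b^{-1}f^p(bx)$, where $[-|b|,|b|]$ is now a periodic interval of period $p\ge2^n$. The diffeomorphic part of $\cR^nf$ is
\begin{equation}\label{eq:psi}
\psi_n(w)=b^{-1}f^{p-1}\big(\psi(|b|^\alpha w)\big).
\end{equation}
The $\omega$-limit set of a point in a cycle of $p$ intervals has at least $p/2$ points. So if $f$ has periodic intervals of arbitrarily large period, then $\omega(0)$ is infinite, and in particular $0<f(0)<1$.

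\subsection{The hyperbolic attractor}

The result we prove is \cite[Theorem~1.7]{GY}.

\begin{theorem}[{\bf Hyperbolic attractor}]\label{thm:main}
For each $k\in\N$ there are $r>0$ and $N\in\N$, and for each non-empty finite $\Theta\subset\mathbf P$ there is an open interval $J\ni2k$, such that the following holds. For every $\alpha\in J$ there are an open set $\cO_\alpha\subset\bA_r^\alpha\cap\cS_\Theta^N$ and a compact $\cR$-invariant set $\cI_\Theta^\alpha\subset\cO_\alpha\cap\cS^\infty_\Theta$ with these properties.
\begin{enumerate}[(i)]
\item There is a homeomorphism $\iota_\alpha\colon\cI^\alpha_\Theta\to\Theta^\Z$ conjugating $\cR$ to the shift $\sigma$. If $\iota_\alpha(f)=(\theta_n)_{n\in\Z}$, then $\rho(f)=(\theta_n)_{n\ge0}$.
\item There are $C>0$ and $\lambda\in(0,1)$, depending only on $\Theta$ and $\alpha$, such that each $f\in\bA^\alpha\cap\cS^\infty_\Theta$ has an $M\in\N$ for which $\cR^mf\in\bA^\alpha_r$ and
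$$
\dist_r(\cR^mf,\cR^mg)\le C\lambda^m
$$
whenever $m\ge M$, $g\in\cI^\alpha_\Theta$ and $\rho(g)=\rho(f)$.
\item $\cR^N$ is an analytic map from $\cO_\alpha$ to $\bA^\alpha_r$. For this map, $\cI^\alpha_\Theta$ is locally maximal and uniformly hyperbolic, with one-dimensional unstable direction.
\end{enumerate}
\end{theorem}

As in \cite{GY}, we take the Sullivan--McMullen--Lyubich theorem for granted.

\begin{theorem}[{\bf Even exponents}]\label{thm:even}
For each $k$ there are arbitrarily small $r>0$, and integers $N=N(k,r)$, for which the conclusions of Theorem~\ref{thm:main} hold at $\alpha=2k$ for every non-empty finite $\Theta$. Moreover, every two-sided orbit of $\cR$ in $\cS^\infty_\Theta$ that stays in a compact subset of $\bA^{2k}_r$ lies in $\cI^{2k}_\Theta$.
\end{theorem}

The first assertion is the form of the theorem quoted in \cite[Theorem~1.12, Remark~1.13]{GY}; the passage to Banach spaces is written out, for quadratic maps, in \cite{FMP}. The second is the rigidity of towers, which follows from the uniformity of convergence on compact sets \cite{Su,Mc,AL}. This uniformity is also used in the proof of \cite[Proposition~2.10]{GY}.

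Besides the Schwarz lemma and Koebe's distortion theorem, we use three classical facts about maps $f\in\tilde\bA^\alpha$, $\alpha>1$.
\begin{enumerate}[(F1)]
\item (No wandering intervals \cite[Ch.~IV]{MS}, \cite{SV}.) If all iterates of $f$ are monotone on a non-degenerate interval, then each point of the interval is asymptotic to a periodic orbit.
\item (Singer's theorem \cite[\S II.6]{MS}.) If $f$ has negative Schwarzian derivative, then each non-repelling periodic orbit attracts $0$ or $\pm1$.
\item (Full families \cite[\S\S II.4--5]{MS}.) The family $-1+t(1-|x|^\alpha)$, $0<t\le2$, contains an infinitely renormalizable map with any prescribed $\rho$.
\end{enumerate}

We also use one fact about linear operators. Call a sequence $(A_j)_{j\in\Z}$ of bounded operators on a Banach space \emph{$(C,\mu)$-hyperbolic}, where $0<\mu<1$, if there are rank one projections $P_j$ such that $A_jP_j=P_{j+1}A_j\ne0$ and, for all $j\in\Z$ and $l\ge0$,
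$$
\|A_{j+l-1}\cdots A_j(1-P_j)\|\le C\mu^l,\quad
\|(A_{j+l-1}\cdots A_j|_{\operatorname{im}P_j})^{-1}P_{j+l}\|\le C\mu^l .
$$
A bounded solution of $v_{j+1}=A_jv_j$, $j\ge L$, has $P_Lv_L=0$ by the second inequality. By the first, it satisfies
\begin{equation}\label{eq:decay}
\|v_j\|\le C\mu^{j-L}\|v_L\|.
\end{equation}
\begin{enumerate}[(F1),start=4]
\item (Roughness of dichotomies \cite[\S7.6]{He}.) Given $C_0,\mu_0$, there are $\eps>0$, $C$ and $\mu$ such that if $(A_j)$ is $(C_0,\mu_0)$-hyperbolic and $\sup_j\|B_j-A_j\|\le\eps$, then $(B_j)$ is $(C,\mu)$-hyperbolic. On a uniformly bounded set of $(C,\mu)$-hyperbolic sequences, $P_0$ is continuous under termwise convergence in norm.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}

We state four lemmas, deduce the theorem from them in the order (ii), (i), (iii), and then prove the lemmas. Fix $k$ and $\Theta$, and put
$$
I=[2k-\tfrac12,2k+\tfrac12],\qquad \tau=(25/24)^{1/(2k+1)},\qquad\tau'=(1+\tau)/2 .
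$$
Let $\D_t=\{|z|<t\}$, let $\HH$ be the upper half-plane, and for an open interval $T$ let $\C_T=(\C\setminus\R)\cup T$.

Consider the real-symmetric univalent maps $h\colon\D_\tau\to\C$ which fix $-1$ and vanish somewhere in $[0,1]$. By Koebe's theorem they form a compact family $\mathbf H$. Choose $s=s(k)>0$ with $h(\D_{\tau'})\supset\Omega_{2s}$ for all $h\in\mathbf H$. Then $h\mapsto h^{-1}$ is a continuous map from $\mathbf H$ to $\tilde\bB_s$.

\begin{definition}
The \emph{Epstein class} $\bE\subset\tilde\bB_s$ consists of the inverses of those $h\in\mathbf H$ that extend univalently to $\C_{(-\tau,\tau)}$. A \emph{tower} with exponent $\alpha\in I$ is a sequence of maps $f_n=\psi_n\circ q_\alpha$, $n\in\Z$, with $\psi_n\in\bE$, $\cR f_n=f_{n+1}$ and $\theta(f_n)\in\Theta$. Its \emph{code} is $(\theta(f_n))_{n\in\Z}$.
\end{definition}

The class $\bE$ is compact, again by Koebe's theorem. If $\psi\in\bE$, then $\psi^{-1}$ preserves $\HH$, so its Schwarzian derivative is non-negative on $(-\tau,\tau)$. Hence $\psi\circ q_\alpha$ has negative Schwarzian derivative.

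\begin{lemma}[Bounds]\label{lem:bounds}
Let $\alpha\in I$ and let $f\in\tilde\bA^\alpha$ be infinitely renormalizable. For large $n$ the diffeomorphic parts of $\cR^nf$ lie in a compact subset of $\tilde\bB_s$, and all their limit points belong to $\bE$.
\end{lemma}

\begin{lemma}[Towers]\label{lem:towers}\leavevmode
\begin{enumerate}[(a)]
\item The towers form a compact subset of $I\times\bE^\Z$, on which the code is continuous.
\item If $\alpha\in I$, $f\in\tilde\bA^\alpha\cap\cS_\Theta^\infty$ and $n_i\to\infty$, then along a subsequence $\cR^{n_i+n}f$ converges for every $n\in\Z$, and the limits form a tower.
\item For each $\alpha\in I$, every element of $\Theta^\Z$ is the code of a tower with exponent $\alpha$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Analyticity]\label{lem:analytic}
There is $N_0=N_0(k)$ such that the following holds for $N\ge N_0$ and $r\le s$. Let $\psi_0\circ q_{\alpha_0}$ belong to a tower. For $(\alpha,\psi)$ near $(\alpha_0,\psi_0)$ in $\R\times\bB_r$, the map $\psi\circ q_\alpha$ is $N$ times renormalizable with the same first $N$ permutations. The diffeomorphic part $\cR_\alpha(\psi)$ of $\cR^N(\psi\circ q_\alpha)$ lies in $\bB_r$ and is analytic in $(\alpha,\psi)$.
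\end{lemma}

\begin{lemma}[Injectivity]\label{lem:inj}
Let $f$ and $g$ belong to towers with exponent $\alpha$, where $0<|\alpha-2k|<1/12$. If $\theta(f)=\theta(g)$ and $\cR f=\cR g$, then $f=g$.
\end{lemma}

\subsection{Convergence, coding and hyperbolicity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r\le s$ as in Theorem~\ref{thm:even}, and let $N\ge N_0$ be a multiple of $N(k,r)$. Both depend only on $k$. Let $\cI^\alpha_\Theta$ be the set of maps that belong to towers with exponent $\alpha$. It is invariant, and compact by Lemma~\ref{lem:towers}(a). For $\alpha=2k$ it is the horseshoe of Theorem~\ref{thm:even}, by the last assertion of that theorem and Lemma~\ref{lem:towers}(c). Let $\xi(\theta)$ be the diffeomorphic part of $\iota_{2k}^{-1}(\theta)$, and put $\Lambda=\xi(\Theta^\Z)$.

The sequences $A_j=D\cR_{2k}(\xi(\sigma^{jN}\theta))$ are hyperbolic, with constants independent of $\theta\in\Theta^\Z$. Take $\eps,C,\mu$ from (F4). Since $\Lambda$ is compact, there is $\delta>0$ such that whenever $\xi\in\Lambda$, $\|\psi-\xi\|<\delta$ and $|\alpha-2k|<\delta$, the conclusions of Lemma~\ref{lem:analytic} hold and
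\begin{equation}\label{eq:close}
\|D\cR_\alpha(\psi)-D\cR_{2k}(\xi)\|\le\eps .
\end{equation}
Decrease $\delta$ so that $\|\xi(\theta)-\xi(\theta')\|<2\delta$ implies $\theta_{-1}=\theta'_{-1}$.

Let $\cU$ be the $\eta$-neighborhood of $\Lambda$. If $\eta<\delta$ is small and $L$ is large, then for $|\alpha-2k|<\eta$ we have:
\begin{itemize}
\item[$(*)$] if $y_{-L},\dots,y_L\in\cU$ is an orbit segment of $\cR_\alpha$, and $\theta\in\Theta^\Z$ is such that $\theta_{-LN},\dots,\theta_{LN-1}$ are the first $2LN$ permutations of $y_{-L}\circ q_\alpha$, then $\|y_0-\xi(\theta)\|<\delta$.
\end{itemize}
Indeed, suppose there are counterexamples with $\eta\to0$ and $L\to\infty$. Along a subsequence the segments converge to an orbit of $\cR_{2k}$ in $\Lambda$, and the sequences $\theta$ converge to its code. Then $y_0$ and $\xi(\theta)$ have the same limit, a contradiction.

Fix such $\eta$ and $L$, and put $\cO_\alpha=\{\psi\circ q_\alpha\mid\psi\in\cU\}$. By Lemma~\ref{lem:towers}(a) there is an open interval $J\ni2k$, of length less than $\min(\eta,1/12)$, such that $\cI^\alpha_\Theta\subset\cO_\alpha$ for $\alpha\in J$. From now on $\alpha\in J$.

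\smallskip
\emph{The main estimate.} Suppose that the forward $\cR^N$-orbits of $f$ and $g$ stay in $\cO_\alpha$, and that $\rho(f)=\rho(g)$. We claim that
\begin{equation}\label{eq:main}
\dist_r(\cR^{jN}f,\cR^{jN}g)\le C_1\mu^j\qquad(j\ge0),
\end{equation}
where $C_1$ depends only on $k$ and $\Theta$. Let $y_j,y_j'$ be the diffeomorphic parts of these two maps, and extend $\rho(f)$ to some $\theta\in\Theta^\Z$. By $(*)$, for $j\ge L$ both $y_j$ and $y'_j$ lie in the $\delta$-ball about $\xi(\sigma^{jN}\theta)$. Their difference $v_j=y_j-y'_j$ therefore satisfies
$$
v_{j+1}=B_jv_j,\qquad B_j=\int_0^1D\cR_\alpha(y'_j+tv_j)\,dt,\qquad\|B_j-A_j\|\le\eps .
$$
Put $B_j=A_j$ for $j<L$. By (F4) the sequence $(B_j)$ is $(C,\mu)$-hyperbolic. Since $\|v_j\|\le\operatorname{diam}\cU$ for all $j\ge0$, the claim follows from \eqref{eq:decay}.

\smallskip
\emph{Property (ii).} Let $f\in\bA^\alpha\cap\cS^\infty_\Theta$. By Lemma~\ref{lem:towers}(b), $\cR^nf\in\cO_\alpha$ for all $n\ge n_0(f)$. If $g\in\cI^\alpha_\Theta$ and $\rho(g)=\rho(f)$, apply \eqref{eq:main} to the pairs $\cR^nf,\cR^ng$ with $n_0\le n<n_0+N$. For $m\ge n_0$ we get
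$$
\dist_r(\cR^mf,\cR^mg)\le C_1\mu^{(m-n_0)/N-1}.
$$
This is at most $\lambda^m$, where $\lambda=\mu^{1/(2N)}$, once $m$ exceeds some $M(f)$.

\smallskip
\emph{Property (i).} Two towers with exponent $\alpha$ and the same code coincide: apply \eqref{eq:main} starting arbitrarily far in the past. By Lemma~\ref{lem:towers}(a),(c), the code is thus a homeomorphism from the space of these towers onto $\Theta^\Z$. It remains to see that a tower is determined by $f_0$, that is, that $\cR$ is injective on $\cI^\alpha_\Theta$. For $\alpha=2k$ this is part of Theorem~\ref{thm:even}. Let $\alpha\ne2k$, and let towers $(f_n)$, $(g_n)$ with codes $\theta,\theta'$ have $f_0=g_0$. By $(*)$ we have $\|\xi(\theta)-\xi(\theta')\|<2\delta$, so $\theta_{-1}=\theta'_{-1}$. Lemma~\ref{lem:inj} gives $f_{-1}=g_{-1}$.

\smallskip
\emph{Property (iii).} Analyticity is Lemma~\ref{lem:analytic}. By $(*)$, \eqref{eq:close} and (F4), the derivatives of $\cR^N$ along each orbit in $\cI_\Theta^\alpha$ form a $(C,\mu)$-hyperbolic sequence, and the splitting depends continuously on the point. This is uniform hyperbolicity. Finally, suppose that the forward $\cR^N$-orbit of $f$ stays in $\cO_\alpha$. Choosing $g\in\cI^\alpha_\Theta$ with $\rho(g)=\rho(f)$ in \eqref{eq:main}, we see that $\cR^{jN}f$ is within $C_1\mu^j$ of $\cI_\Theta^\alpha$. So every two-sided $\cR^N$-orbit in $\cO_\alpha$ lies in $\cI^\alpha_\Theta$.
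\end{proof}

\subsection{Bounds in the Epstein class}

For $T=(u,v)$ and $z\in\C_T$ put
$$
\angle_T(z)=\Big|\arg\frac{z-u}{v-z}\Big|,\qquad D_\varphi(T)=\{z\in\C_T\mid\angle_T(z)<\varphi\}.
$$
The set $D_{\pi/2}(T)$ is the disk with diameter $T$, and the sets $D_\varphi(T)$, $\varphi<\pi$, exhaust $\C_T$. The angle is an increasing function of the hyperbolic distance to $T$ in $\C_T$. By the Schwarz lemma, real-symmetric holomorphic maps $\C_T\to\C_{T'}$ do not increase it.

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
Let $f=\psi\circ q_\alpha$ and $h=\psi^{-1}$. For a given level $n$, take $p,b$ as in \eqref{eq:psi} and put $\Delta=[-|b|,|b|]$ and $\Delta_j=f^j(\Delta)$, $1\le j\le p$. Since $\cR^nf(0)>0$, the interval $\Delta_p$ contains the half of $\Delta$ between $-b$ and $0$. Hence $f(\Delta_p)=\Delta_1$, and $f$ permutes the $\Delta_j$ cyclically. The sets $K_n=\bigcup_j\Delta_j$, $n\ge1$, are nested compact subsets of $(-1,1)$.

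\smallskip
\emph{Step 1: pullbacks.} Say that an open interval $T\subset(-1,1)$ \emph{isolates} $\Delta_i$ if it contains $\Delta_i$ and does not contain any other $\Delta_l$ entirely. In this case put $T_i=T$, and for $j=i-1,\dots,1$ let $T_j$ be the component of $f^{-1}(T_{j+1})$ containing $\Delta_j$. Since $f$ permutes the intervals, $T_j$ isolates $\Delta_j$. For $j<i$ we have $0\notin T_j$, as otherwise $T_j$ would be symmetric and would contain $\Delta\supset\Delta_p$. So each $f\colon T_j\to T_{j+1}$ is a diffeomorphism. Intervals isolating four different $\Delta_j$ have no common point, so $\sum_j|T_j|\le6$.

\smallskip
\emph{Step 2: as $n\to\infty$ we have $b\to0$; if also $|T|\to0$, then $\max_j|T_j|\to0$.} If the nested intervals $\Delta$ did not shrink to a point, then (F1), applied to the image of their intersection, would make $\omega(0)$ finite. Next, suppose that for infinitely many $n$ some $T_j$ contains a fixed interval $Y$. Then $f^{i-j}$ maps $Y$ monotonically into $T$. As $|T|\to0$, we have $i-j\to\infty$, so all iterates of $f$ are monotone on $Y$. By (F1) the intervals $T$ accumulate at a periodic point. This point lies in every $K_n$, which is impossible since its orbit is finite.

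\smallskip
\emph{Step 3: fix $\varphi<\pi$. If $n$ is large and $|T|$ is small, then}
$$
G_T=h\circ(f^{i-1}|_{T_1})^{-1}
$$
\emph{extends univalently to $D_\varphi(T)$.} Let $W$ be a thin convex neighborhood of $[-1,f(0)]$, symmetric about $\R$, such that $h$ is holomorphic with $\Re h'>0$ near $\overline W$. Then $h$ is univalent on $W$, and $\ell(z,u)=\log\frac{h(z)-h(u)}{z-u}$ is holomorphic with bounded derivatives on $W\times W$. For $S=(u,v)\subset[-1,f(0)]$ we have
$$
\frac{h(z)-h(u)}{h(v)-h(z)}=\frac{z-u}{v-z}\,e^{\ell(z,u)-\ell(z,v)} .
$$
The exponent is real for real $z$, so its imaginary part is $O(|S|\,|\Im z|)$. Fix $\varphi'\in(\varphi,\pi)$. For short $S$ we get $D_{\varphi'}(S)\subset W$ and
$$
\angle_{h(S)}(h(z))\le\angle_S(z)+c|S|^2\quad\text{on }D_{\varphi'}(S),\qquad c=c(f,\varphi').
$$
The inverse of $f\colon T_j\to T_{j+1}$ is $h$ followed by the root $w\mapsto\pm(-w)^{1/\alpha}$. The root maps $\C_{h(T_{j+1})}$ univalently into $\C_{T_j}$, so it does not increase the angle. Along the whole pullback the angle therefore grows by at most $6c\max_j|T_j|$, which is less than $\varphi'-\varphi$ by Step~2. By induction, $D_\varphi(T)$ is pulled back univalently into $D_{\varphi'}(T_j)$ for every $j$. Finally $D_{\varphi'}(T_1)\subset W$, since $T_1$ is short and contains $f(0)$.

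\smallskip
\emph{Step 4: the shortest interval.} Let $\Delta_i$ be the shortest of the $\Delta_j$, and let $T$ be the concentric open interval three times as long. Then $|T|\le6/p$, and for large $n$ the interval $T$ isolates $\Delta_i$. By Step~3, $G_T$ is univalent on the disk with diameter $T$, and $G_T(\Delta_i)=[-|b|^\alpha,0]$.

By Koebe's theorem, a real-symmetric univalent map of $\D_1$ with derivative $1$ at $0$ sends $[-\frac13,\frac13]$ to an interval of length at most $\frac32$, and each of the two remaining parts of $(-1,1)$ to an interval of length at least $\frac1{16}$. Hence
$$
h(T_1)\supset\big(-\tfrac{25}{24}|b|^\alpha,\,0\big].
$$
Since $\tau^\alpha\le25/24$, the interval $T'=(-\tau|b|,\tau|b|)$ satisfies $f(T')\subset T_1$. So $T'$ isolates $\Delta_p$, and its length tends to $0$ by Step~2. By \eqref{eq:psi} and Step~3,
$$
\psi_n^{-1}(z)=|b|^{-\alpha}G_{T'}(bz)
$$
is univalent on $D_\varphi((-\tau,\tau))$ for each fixed $\varphi<\pi$ and all large $n$. Thus $\psi_n^{-1}\in\mathbf H$ for large $n$, and every limit of these maps is univalent on $\C_{(-\tau,\tau)}$.
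\end{proof}

\subsection{Towers and the analytic operator}

We first record the standard continuity property of $\cR$.

\begin{proposition}\label{prop:cont}
Let $f=\psi\circ q_\alpha$ be renormalizable, with $\psi\in\bE$ and $\omega(0)$ infinite. Then the periodic point $-b(f)$ is repelling, and $\cR f$ has no fixed point in $(-1,0)$. Every $g\in\bigcup_\beta\tilde\bA^\beta$ that is sufficiently $C^1$-close to $f$ is renormalizable, $\theta(g)=\theta(f)$, and $-b(g)$ is the continuation of $-b(f)$. In particular, $\cR$ is $C^1$-continuous at $f$.
\end{proposition}

\begin{proof}
By (F2), all periodic points of $f$ in $(-1,1)$ are repelling. Consecutive fixed points of an increasing branch cannot both be repelling, which proves the first assertion.

Let $m$ be the period and $b=b(f)$. The only coincidences among the points $b$, $f^j(-b)$, $f^j(0)$, $0\le j\le m$, come from the periodicity of $-b$. So their continuations for $g$ lie in the same order, and the continuation of $[-|b|,|b|]$ is a periodic interval of $g$ with the same permutation.

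To see that it has least period and is maximal, let $g\to f$ along a sequence. We may assume that the intervals defining $\cR g$ have a common period $m'\le m$ and converge. Their limit is not $\{0\}$, because $0$ is not periodic for $f$. So it is a periodic interval of $f$. Hence $m'=m$ and the limit is $[-|b|,|b|]$. Then $-b(g)$ is a fixed point of $g^m$ tending to $-b$, so it is the continuation of $-b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:towers}]
Let $F_i\in\cS^\infty_\Theta$ be maps whose exponents converge in $I$. Suppose that for each $n\ge0$ the diffeomorphic part of $\cR^nF_i$ converges in $\tilde\bB_s$ to a point of $\bE$, and let $g_n=\lim_i\cR^nF_i$. Fix $n\ge1$ and write $\cR^nF_i(x)=b_i^{-1}F_i^{p_i}(b_ix)$. Since $\Theta$ is finite, along a subsequence $p_i=p\ge2^n$ and $b_i\to b$. Then $g_n'(x)=(g_0^p)'(bx)$. As $g_n$ is not constant, $b\ne0$, and $[-|b|,|b|]$ is a periodic interval of $g_0$ with period $p$.

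Since $n$ is arbitrary, Proposition~\ref{prop:cont} applies to $g_0$, and in the same way to every $g_n$. It gives $\cR g_n=g_{n+1}$, and $\theta(g_n)=\theta(\cR^nF_i)$ for large $i$. Together with compactness of $\bE$, this proves (a). Together with Lemma~\ref{lem:bounds} and a diagonal argument, it proves (b).

For (c), use (F3) to choose $f$ such that $\rho(f)\in\Theta^{\N}$ contains every finite word. Given $\theta\in\Theta^\Z$, apply (b) with $n_i$ the center of an occurrence of the word $\theta_{-i}\dots\theta_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:analytic}]
Let $f=\psi_0\circ q_{\alpha_0}$, $h=\psi_0^{-1}$ and $\cR^Nf(x)=b^{-1}f^p(bx)$. By Proposition~\ref{prop:cont} and the implicit function theorem, the first $N$ permutations are locally constant and $b$ is analytic in $(\alpha,\psi)$. We must check that the composition \eqref{eq:psi} makes sense on $\overline\Omega_r$, with room to perturb each factor.

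For $0\le d<p$ let $\Phi_d(z)=f^{-d}(bz)$, using the branch that sends $\Delta_p$ to $\Delta_{p-d}$. Each inverse branch $\pm(-h)^{1/\alpha_0}$ of $f$ maps the upper and lower half-planes univalently into half-planes, and so does $\Phi_d$.

Suppose first that $N=1$. Continue $\Phi_{p-1}$ as a real inverse branch over $(-t,t)$, with $t$ maximal. At one of the points $\pm t$ the pullback meets the critical point, so the derivative of $\Phi_{p-1}$ is unbounded. Since $\psi_1^{-1}=|b|^{-\alpha_0}h\circ\Phi_{p-1}$ is analytic on $(-\tau,\tau)$, we have $t\ge\tau$. Thus each $\Phi_d$ maps $\C_{(-\tau,\tau)}$ univalently into $\C_{(-1,1)}$. On $(-a,a)$, the hyperbolic metric of $\C_{(-a,a)}$ has density $a/(a^2-x^2)$. By the Schwarz lemma, $\Phi_d$ therefore contracts the metric of $\C_{(-\tau,\tau)}$ at real points by a factor of at least $\tau$.

For general $N$, each $\Phi_d$ is a composition of $N$ such maps, one for each level. So $|\Phi_d'(0)|\le\tau^{-N}$, and Koebe's theorem gives $|\Phi_d'|=O(\tau^{-N})$ on $\D_{\tau'}$. Also $\psi_N(\Omega_{2s})\subset\D_{\tau'}$, so $\psi_N'$ is bounded on $\Omega_s$; and $h'$ is bounded on $\D_{\tau'}$. All constants here depend only on $k$. The intermediate values in \eqref{eq:psi} are
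$$
x_d=\Phi_d\circ\psi_N,\qquad w_d=h\circ x_d ,
$$
with $x_d=\psi_0(w_d)$ and $w_{d-1}=-(\pm x_d)^{\alpha_0}$. For $N\ge N_0(k)$ we get $x_d(\Omega_s)\subset\D_{\tau'}$ and $|w_d'|\le1/2$ on $\Omega_s$. Since $w_d$ maps $[-1,0]$ into itself, $w_d(\overline\Omega_r)\subset\overline\Omega_{r/2}$. For $d\ge1$ the interval $\Phi_d((-\tau,\tau))$ omits $0$, so $\pm x_d$ omits $(-\infty,0]$.

Each factor in \eqref{eq:psi} is therefore evaluated on a compact subset of its domain of holomorphy. Hence the composition is analytic in $(\alpha,b,\psi)$ for the sup-norm on $\Omega_r$. It fixes $-1$, and the other conditions defining $\bB_r$ are open.
\end{proof}

\subsection{Injectivity}\label{sec:inj}

For even $\alpha$, an identity between iterates spreads along the interval by analytic continuation. For other $\alpha$ we need the following fact to pass through the critical points.

\begin{proposition}\label{prop:germ}
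Let $\kappa(x)=xe^{u(x)}$, where $u$ is a convergent real power series in $x^P$ and $P>12$. Suppose that $U,V$ are univalent on $\HH$ and that $U=V\circ\kappa$ in $\HH$ near $0$. Then $u$ is constant.
\end{proposition}

\begin{proof}
Let $D$ be the largest disk about $0$, possibly $\C$, to which $u$ extends holomorphically with $|\Im u|<\pi/4$. Let $\Sigma=\{\pi/4<\arg x<3\pi/4\}$. Then $\kappa(D\cap\Sigma)\subset\HH$. So $U=V\circ\kappa$ on $D\cap\Sigma$, and $\kappa$ is injective there.

The map $\kappa$ commutes with the reflections in the lines $e^{\pi ij/P}\R$. These lines cut the plane into sectors; let $S$ be one whose closure contains $i$. Rotations of $\overline S\setminus\{0\}$ by angles up to $2\pi/P$ stay in $\Sigma$. If $x\in S\cap D$ and $\kappa(x)\in\partial S$, then $x$ and its mirror image have the same image, contrary to injectivity. Hence $\kappa(S\cap D)\subset S$, and by symmetry $|\Im u|\le\pi/P$ on $D$. If $D=\C$, Liouville's theorem finishes the proof.

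Otherwise, let $x\to x_0\in\overline S\cap\partial D$ within $\overline S\cap D$, and put $\zeta=e^{2\pi i/P}$. The points $\kappa(x)$ and $\kappa(\zeta x)=\zeta\kappa(x)$ stay a bounded hyperbolic distance apart in $\HH$. By Koebe's theorem,
$$
|U(x)-U(\zeta x)|\le\mathrm{const}\cdot\dist\big(U(x),\partial V(\HH)\big).
$$
The left side has a positive limit, so $U(x_0)\in V(\HH)$. Thus $V^{-1}\circ U$ continues $\kappa$ across $x_0$, without zeros. By symmetry $u$ continues across all of $\partial D$. As $\pi/P<\pi/4$, this contradicts the maximality of $D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inj}]
The permutation determines the period $m$ and the sign of $b$. So we may assume that $\beta=b(g)/b(f)$ lies in $(0,1]$. Put $\tilde g(x)=\beta^{-1}g(\beta x)$. Then $f^m=\tilde g^m$ near $0$.

Suppose that this identity holds on $[0,y]$, where $0<y<1$. We show that it extends past $y$. The point $y$ is critical for both iterates or for neither. In the second case both are analytic at $y$, and there is nothing to prove. In the first, $f^i(y)=\tilde g^{j}(y)=0$ for unique $i,j\in\{1,\dots,m-1\}$. Let $U,V$ be the local inverses of $\pm f^i$, $\pm\tilde g^{j}$ sending $0$ to $y$, with the signs chosen to make them decreasing. Being compositions of inverse branches, they extend univalently to $\HH$. Near $0$ we have
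$$
f^m(U(x))=\Psi_1(|x|^\alpha),\qquad\tilde g^m(V(x))=\Psi_2(|x|^\alpha),
$$
with analytic local diffeomorphisms $\Psi_1,\Psi_2$. For $\kappa=V^{-1}\circ U$, the identity to the left of $y$ says that
\begin{equation}\label{eq:germ}
\Psi_1(|x|^\alpha)=\Psi_2(|\kappa(x)|^\alpha)
\end{equation}
for small $x>0$. So $u(x)=\log(\kappa(x)/x)$ is a power series both in $x$ and in $x^\alpha$, and it involves only powers $x^l$ with $l\in\Z\cap\alpha\Z$. If $\alpha$ is irrational, $u$ is constant. If $\alpha=P/Q$ in lowest terms, then $P>Q\ge1/|\alpha-2k|>12$, and $u$ is constant by Proposition~\ref{prop:germ}. Thus $\kappa$ is linear. Hence \eqref{eq:germ} also holds for small $x<0$, which extends the identity past $y$. Moreover, $\tilde g^{j}$ is a constant multiple of $f^i$ near $y$.

We conclude that $f^m=\tilde g^m$ on $[0,1]$. The critical values of $f^m$ there are the $m$ distinct points $f^l(0)$, $1\le l\le m$, and those of $\tilde g^m$ are among the points $\tilde g^l(0)$. Both lists are ordered by the same permutation, so $f^l(0)=\tilde g^l(0)$ for each $l$. Comparing the values at $y$, we find that $i=j$ above.

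Now let $y$ be the positive zero of $f$, so that $i=j=1$. Then $\tilde g$ is a constant multiple of $f$ near $y$, hence on $[0,1]$. The constant is $1$, since $\tilde g(0)=f(0)>0$. In particular $g(-\beta)=-\beta$. Since $g$ is the renormalization of a map in a tower, Proposition~\ref{prop:cont} gives $\beta=1$. Thus $f=g$.
\end{proof}

\end{document}
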